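\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}

\title{Simple polytopes with small covers\\ but without quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge4$ there is a simple $d$-polytope that is the orbit space of a small cover,
but not of any quasitoric manifold. The $4$-dimensional examples are truncations of polytopes
with a layered, cube-like structure. This gives a negative answer to L\"u's lifting problem from 2011,
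and it separates the real from the complex Buchstaber number of simple polytopes.
\end{abstract}

\section{Introduction}

In 1991 Davis \& Januszkiewicz \cite{DJ} described two classes of manifolds in terms of labelings
of simple polytopes. Let $P$ be a simple $d$-polytope with $m$ facets, and let $A$ be $\Z$ or a field.
A \emph{characteristic map} over $A$ assigns a vector in $A^d$ to each facet of $P$, in such a way that
the $d$ vectors at any vertex form a basis of~$A^d$.
The characteristic maps over $\Z$ yield the \emph{quasitoric manifolds} with orbit space~$P$,
and those over $\F_2$ yield the \emph{small covers} of~$P$.
These are topological versions of smooth projective toric varieties and of their real parts.
Each quasitoric manifold has an involution whose fixed point set is a small cover,
and this corresponds to reducing the characteristic map modulo~$2$.

In 2011 L\"u asked whether all small covers arise in this way, that is, whether every characteristic map
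over $\F_2$ lifts to one over~$\Z$. This is known as the \emph{lifting problem}; see \cite{CP,CJV,CGJL}.
The answer is positive for $d\le3$, where one may read the entries $0$ and $1$ as integers.
Choi \& Park \cite{CP} proved that lifts exist for $m\le d+3$, and
Choi, Jang \& Vall\'ee \cite{CJV} extended this to $m\le d+4$.
The case $d=4$ was studied recently by Choi, Guan, Jang \& L\"u \cite{CGJL};
here lifts are known to exist for $m\le20$ (see also \cite[Sect.~6]{BS}).

A weaker question is whether a polytope with a small cover must have \emph{some} quasitoric manifold.
It is part of the problem of comparing the two \emph{Buchstaber numbers} \cite{Ay,BP,Er}.
These may be defined by
\[
   s(P)=m-n_\Z \qquad\text{and}\qquad s_\R(P)=m-n_{\F_2},
\]
where $n_A$ is the least $n$ such that the facets can be labeled by vectors in $A^n$,
with the vectors at any vertex forming part of a basis.
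Equivalently, $s(P)$ is the largest dimension of a subtorus of $(S^1)^m$ that acts freely on the moment-angle manifold of~$P$,
and $s_\R(P)$ is its real analogue. One has $s(P)\le s_\R(P)\le m-d$.
Ayzenberg \cite{Ay} showed that the two numbers can differ for general simplicial complexes.
His example is the complex of all independent sets of~$\F_2^4$, which was examined further in \cite{Sun,CGJL}.
However, this complex is far from being a sphere: Each of its triangles lies in eight tetrahedra.
To our knowledge no example was known among polytopes, or among spheres, in any dimension.

We answer both questions in the negative, in the smallest possible dimension.
Our use of truncation follows the work of Loiskekoski \& Ziegler \cite{LZ} on separators.
They start with a $4$-polytope that has the graph of a high-dimensional cube \cite{JZ}, and they cut off faces
until it lies in the class of polytopes they want. The obstruction, which comes from the cube, survives the cutting.
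Our initial polytope is a randomized one, with one layer of faces for each coordinate direction
of a high-dimensional grid. We cut off faces until it has a small cover, and what survives is an obstruction modulo~$3$.

\begin{theorem}\label{thm:main}
There is a simple $4$-polytope $P$ that has a characteristic map over $\F_2$,
but none over $\F_3$, and hence none over~$\Z$. If $m$ is the number of its facets, then
\[
    s_\R(P)=m-4, \qquad\text{while}\qquad s(P)=m-5 .
\]
\end{theorem}

The proof needs no computer calculations. It is probabilistic, and the polytope is very large.
We borrow two further ideas. The digit-by-digit construction of a planar point set with many empty rectangles
is adapted from Chen, Pach, Szegedy \& Tardos \cite{CPST}; we use it much as random graphs are used for
``sparse incomparability'' results \cite{NZ}.
The exponential map that turns empty boxes into facets is due to B\'ar\'any, Howe \& Scarf \cite{BHS}
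and Bayer, Peeva \& Sturmfels \cite{BPS}.
Truncations were also used by Barali\'c \& \v{S}krekovski \cite{BS} to build polytopes with small covers
and large chromatic number. A different Ramsey-type construction of polytopes, for $d\ge5$, is due to Dobbins \& Lee \cite{DL}.

Section~\ref{sec:construct} contains the construction of $P$ and of its characteristic map over~$\F_2$.
Characteristic maps over $\F_3$ are ruled out in Section~\ref{sec:none}.
Section~\ref{sec:upper} shows that the two Buchstaber numbers of a simple $4$-polytope never differ by more than one.
In Section~\ref{sec:general} we obtain flag examples, and examples in all dimensions $d\ge4$.

\section{Truncated layered polytopes}\label{sec:construct}

We work with the simplicial polytopes dual to our simple ones, so vectors are assigned to vertices
and the basis condition refers to facets.
Cutting off a face of a simple polytope is dual to a stellar subdivision.
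Stellar subdivisions of simplicial polytopes yield simplicial polytopes again \cite{ES}.

Let $U:=\F_2^4\setminus\{0\}$ be the set of \emph{labels}, and fix a bijection $\nu\colon U\to\{0,\dots,14\}$.
For an integer $R\ge1$ let $N:=4^R$ and
\[
    V:=\{0,\dots,N-1\}\times U .
\]
We call $(i,u)\in V$ a \emph{point} with label~$u$.
Each point will get an \emph{address} in $\{0,1,2,3\}^R$, one digit at a time.
For a word $w$ of length $\ell$ and for $0\le j<4^{R-\ell}$, the corresponding \emph{block of level $\ell$} is
\[
   B(w,j):=\big\{(i,u)\in V:\ \text{the address of $(i,u)$ starts with $w$, and } \lfloor i/4^\ell\rfloor=j\big\}.
\]
The digits will be chosen such that
\begin{equation}\label{eq:block}
   \text{every block consists of exactly one point of each label.}
\end{equation}
This holds for the blocks $\{j\}\times U$ of level~$0$.

For $\ell=0,\dots,R-1$, \emph{step $\ell$} assigns the next digit, as follows.
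Group the $N$ blocks of level $\ell$ into $N/4$ \emph{windows}
\[
    B(w,4j)\cup B(w,4j+1)\cup B(w,4j+2)\cup B(w,4j+3).
\]
By \eqref{eq:block} a window has four points of each label.
Give them the digits $0,1,2,3$ by a uniformly random bijection, independently for all windows and all labels.
The points of the window that receive the digit $t$ form the block $B(wt,j)$, so \eqref{eq:block} holds on level $\ell+1$.
Thus if we write $i$ in base~$4$, then each step mixes the points along one coordinate direction of the grid $\{0,1,2,3\}^R$.

After the last step we place $(i,u)$ in the plane, at
\[
    x:=15\,i+\nu(u),\qquad y:=15\,\alpha+\nu(u),
\]
where $\alpha$ is its address, read as an integer in base~$4$ with the first digit the most significant one.
The $x$-coordinates of the points are distinct integers. So are the $y$-coordinates, by \eqref{eq:block} for level~$R$.
Finally we map the points to $\R^4$ by
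\[
    (x,y)\ \longmapsto\ \big(10^{x},\,10^{-x},\,10^{y},\,10^{-y}\big).
\]

Let $a,b,c,d$ be four points in a block of level $\ell<R$, listed by increasing $x$-coordinate.
We call them a \emph{frame} if in step $\ell$ they receive the digits $1,0,2,1$, in this order,
while the other eleven points of the block receive the digit~$3$.

\begin{lemma}\label{lem:frame}
The images in $\R^4$ of the four points of a frame span a hyperplane,
and the images of all other points lie strictly on one side of it.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be a frame in $B(w,j)$. Then
\[
   x_a<x_b<x_c<x_d \qquad\text{and}\qquad y_b<y_a,y_d<y_c .
\]
Consider a point of $V$ in the rectangle $[x_a,x_d]\times[y_b,y_c]$.
Its $y$-coordinate shows that its address starts with $w0$, $w1$ or~$w2$.
Its $x$-coordinate then shows that it lies in $B(w,j)$. So it is one of $a,b,c,d$.

Divide the four coordinates of $\R^4$ by $10^{x_d}$, $10^{-x_a}$, $10^{y_c}$ and $10^{-y_b}$, respectively.
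The images of $d,a,c,b$ become the rows of a matrix $I+E$,
where $E$ has zero diagonal and entries in $[0,\frac1{10}]$.
This matrix is invertible. The solution $h$ of $(I+E)h=(1,1,1,1)^T$ satisfies $\|h\|_\infty\le\frac{10}7$,
and hence $h_k\ge1-\frac3{10}\cdot\frac{10}7=\frac47$ for all~$k$.
Every other point lies outside the rectangle, so its rescaled image $z$ is a positive vector with an entry that is at least~$10$.
Therefore $h^Tz\ge\frac{40}7>1$, whereas $h^Tz=1$ holds on the frame.
\end{proof}

The conclusion of Lemma~\ref{lem:frame} is stable under small perturbations.
We move the images slightly into general position and let $K_0$ be their convex hull.
If there is at least one frame, then $K_0$ is a simplicial $4$-polytope whose vertices are labeled by~$U$,
and every frame is a facet of~$K_0$.

Call a face \emph{independent} if the labels of its vertices, counted with multiplicity, are linearly independent over~$\F_2$,
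and \emph{dependent} otherwise. The labeling of $K_0$ need not be a characteristic map, but this can be repaired.

\begin{proposition}\label{prop:repair}
Let $K_0$ be a simplicial $4$-polytope whose vertices are labeled by~$U$.
By stellar subdivisions of dependent faces, with suitable labels for the new vertices,
one can obtain a polytope $K$ all of whose facets are independent.
Every independent facet of $K_0$ is a facet of~$K$.
\end{proposition}

\begin{proof}
We remove the dependent edges, triangles and tetrahedra, in this order.

\emph{Edges.} Let $aa'$ be an edge whose ends have the same label, and fix a set $C$ of five labels.
The link of $aa'$ is a cycle. For each of its vertices $x$ in turn, subdivide the dependent triangle~$aa'x$.
The new vertex replaces $x$ in the link of $aa'$.
It is adjacent only to $a$, $a'$, $x$ and the two current neighbors of $x$ in this link.
These five vertices have at most four labels, so we can give it a label from $C$ that none of them has.
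After this the link of $aa'$ has only labels from~$C$.
Now subdivide $aa'$, and give the new vertex a label outside $C$ that is different from the label of~$a$.
We have removed one dependent edge and created none. Repeat this until all edges are independent.

\emph{Triangles.} A dependent triangle lies in two facets, and the labels of each of them span a proper subspace of~$\F_2^4$.
Subdivide the triangle, and give the new vertex $v$ a label outside these two subspaces.
This is possible since a vector space is never the union of two proper subspaces.
A new face $\tau\cup\{v\}$ is dependent only if $\tau$ is.
So we have removed one dependent triangle, and we have created no dependent edge or triangle.
Repeat this until all triangles are independent.

\emph{Tetrahedra.} The labels of a dependent facet now span a $3$-dimensional subspace.
Subdivide the facet, with a label outside this subspace. The four new facets are independent.

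An independent facet contains no dependent face, so none of the subdivisions affects it.
\end{proof}

We let $P$ be the simple polytope dual to~$K$.
It arises from the dual of $K_0$ by cutting off $2$-faces, edges and vertices,
and the labels form a characteristic map for it over~$\F_2$.

\section{No quasitoric manifolds}\label{sec:none}

The obstruction is already present in a single block. It is the one found by Ayzenberg \cite{Ay} and
studied in \cite{Sun,CGJL}. We need it over the field $\F_3$, and we give a short direct proof.

\begin{lemma}\label{lem:local}
No map $f\colon U\to\F_3^4$ takes every basis of $\F_2^4$ to a basis of~$\F_3^4$.
\end{lemma}

\begin{proof}
Assume that $f$ does. Then it takes all independent sets to independent sets.
We claim that $f(p),f(q),f(r)$ are dependent whenever $p,q,r\in U$ satisfy $p+q+r=0$.

The subspace $L=\{0,p,q,r\}$ has three cosets $S_1,S_2,S_3$ other than itself.
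Let $E_i$ be the span of $f(S_i)$. Each $S_i$ contains three independent vectors, so $\dim E_i\ge3$.
For $i\ne j$ the set $S_i\cup S_j$ contains a basis, so $E_i+E_j=\F_3^4$.

The quotient $\F_3^4/\langle f(p),f(q)\rangle$ has exactly four $1$-dimensional subspaces.
Any $a\in S_i$ and $b\in S_j$ with $i\ne j$ form a basis together with $p$ and~$q$,
so $f(a)$ and $f(b)$ span different ones among these four.
Thus $S_1,S_2,S_3$ determine three disjoint nonempty subsets of a set of size four,
and at least two of these subsets have only one element.
For such an index $i$, the set $f(S_i)$ lies in a $3$-dimensional subspace that contains $f(p)$ and~$f(q)$,
and this subspace must be~$E_i$.

Say that $i$ \emph{serves} a pair from $\{p,q,r\}$ if $E_i$ has dimension $3$ and contains the image of that pair.
By the above and by symmetry, each of the three pairs is served by at least two indices, which makes at least six incidences.
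Suppose that $f(p),f(q),f(r)$ are independent.
If $i$ serves two pairs, then $E_i$ is the span of these three vectors, and this can happen for at most one~$i$.
So there are at most $3+1+1=5$ incidences. This contradiction proves the claim.

Now restrict $f$ to the nonzero vectors of $\F_2^3\subset\F_2^4$.
By the claim its image lies in the span of $f(100),f(010),f(001)$.
The coordinates of $f(111)$ in this basis are all nonzero, so after rescaling the basis we have $f(111)=(1,1,1)$.
The vector $f(110)$ lies in the span of $f(100)$ and $f(010)$, and also in the span of $f(001)$ and $f(111)$.
Hence it is a nonzero multiple of $(1,1,0)$.
Similarly, $f(101)$ and $f(011)$ are nonzero multiples of $(1,0,1)$ and $(0,1,1)$.
These three vectors have determinant $-2\ne0$, although $110+101+011=0$. This contradicts the claim.
\end{proof}

A \emph{coloring} assigns to each point of $V$ one of the $40$ one-dimensional subspaces of~$\F_3^4$.
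It \emph{fails} on a set of four points if their labels span $\F_2^4$, but their colors do not span~$\F_3^4$.
By \eqref{eq:block} and Lemma~\ref{lem:local}, every coloring fails on some four points in every block.
Each step gives these points a fixed positive chance to form a frame, and there are many steps.

\begin{proposition}\label{prop:random}
For $R=4^{19}$ the addresses can be chosen such that every coloring fails on some frame.
\end{proposition}

\begin{proof}
Fix a coloring before any digit is chosen.
Just before step $\ell$, select in the first block of each window four points on which the coloring fails.
This selection depends only on the coloring and on the earlier steps.
The fifteen points of a block have different labels, so their next digits are independent and uniformly distributed.
Hence the selected points become a frame with probability $4^{-15}$.
Given the earlier steps, these events are independent for the $N/4$ windows.
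So the probability that the coloring fails on no frame is at most
\[
    \big(1-4^{-15}\big)^{RN/4}\ \le\ \exp\big(-4^{-16}RN\big)\ =\ e^{-64N}.
\]
The number of colorings is $40^{15N}<e^{56N}$.
Thus with probability at least $1-e^{-8N}$ all of them fail on some frame.
\end{proof}

Let $K_0$, $K$ and $P$ be constructed from such addresses, and suppose that $P$ has a characteristic map over~$\F_3$.
It assigns a nonzero vector of $\F_3^4$ to each vertex of~$K$, and in particular to each vertex of~$K_0$.
Take the spans of these vectors as colors, and color any remaining points of $V$ arbitrarily.
The resulting coloring fails on some frame.
This frame is an independent facet of~$K_0$, so by Proposition~\ref{prop:repair} it is a facet of~$K$.
But its four vectors in $\F_3^4$ are dependent, which is a contradiction.

A characteristic map over $\Z$ would reduce modulo $3$ to one over~$\F_3$, so $P$ has none. Thus we have
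\[
    s_\R(P)=m-4 \qquad\text{and}\qquad s(P)\le m-5 .
\]

\section{Large Buchstaber numbers}\label{sec:upper}

It remains to see that one extra coordinate removes the obstruction.
For the complex of independent sets of $\F_2^4$ this is due to Sun \cite{Sun}.
The following argument shows that \emph{every} simple $4$-polytope $Q$ satisfies
\begin{equation}\label{eq:gap}
    s_\R(Q)-1\ \le\ s(Q)\ \le\ s_\R(Q).
\end{equation}

The upper bound follows by reduction modulo~$2$.
For the lower bound, take a labeling of the facets of $Q$ by vectors in $\F_2^n$ that is independent at each vertex.
Read the labels as $0/1$-vectors in $\Z^n$ and append a last coordinate~$1$.
Let $(v_0,1),\dots,(v_3,1)$ be the vectors at some vertex, and consider the $3\times n$ matrix with rows $v_k-v_0$, for $k=1,2,3$.
Each of its columns has entries in $\{0,1\}$ or in $\{0,-1\}$, so up to the signs of the columns it is a $0/1$-matrix.
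It has rank $3$ modulo~$2$, and hence it has an odd $3\times3$ minor.
The determinant of a $0/1$-matrix of size $3\times3$ has absolute value at most~$2$, so this minor is~$\pm1$.
Together with the last coordinate it gives a $4\times 4$ minor $\pm1$ of the four vectors $(v_k,1)$.
They are therefore part of a basis of~$\Z^{n+1}$.

This proves \eqref{eq:gap}, and it completes the proof of Theorem~\ref{thm:main}.

\section{In greater generality}\label{sec:general}

A simple polytope is \emph{flag} if any family of pairwise intersecting facets has a common point.
The small covers of flag polytopes are aspherical \cite{DJS}.
We get flag examples by using fewer frames, and then cutting off all vertices, edges and $2$-faces that these frames do not need.

\begin{proposition}\label{prop:flag}
The polytope in Theorem~\ref{thm:main} can be chosen to be flag.
\end{proposition}

\begin{proof}
Let $r:=4^{20}$ and $R:=47r$. Call step $\ell$ \emph{active} if $\ell\equiv46 \pmod{47}$.
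So there are $r$ active steps, each preceded by $46$ inactive ones.
We mark some frames, as follows.
At an active step $\ell$, let $\Gamma$ be the graph on $V$ that joins any two points of a frame marked at an earlier step.
A block of level $\ell$ is \emph{fresh} if no two of its points have distance at most $2$ in~$\Gamma$.
We mark all frames with independent labels that arise in step $\ell$ from fresh blocks.

\emph{Most blocks are fresh.}
A point lies in at most one frame per step, so $\Gamma$ has maximum degree at most $3r$.
Hence at most $\frac12\cdot 15N\cdot(3r)^2\le 68r^2N$ pairs of points have distance at most~$2$.
These pairs are determined before the preceding $46$ inactive steps.
Two points with the same label never share a block, and two points with different labels
receive the same digits in these $46$ steps with probability $4^{-46}$.
So the expected number of blocks that are not fresh, summed over all active steps, is at most $68r^3N4^{-46}\le rN/16$.
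By Markov's inequality there are at most $rN/8$ such blocks with probability at least~$\frac12$.
In this case at least $rN/8$ of the $rN/4$ windows in active steps have a fresh first block.

\emph{The marked frames suffice.}
Fix a coloring, and reveal the random choices one window at a time.
As in Proposition~\ref{prop:random}, each window in an active step whose first block is fresh
yields a marked frame on which the coloring fails with probability at least $4^{-15}$, given all earlier choices.
The probability that there are at least $rN/8$ such windows and that none of them succeeds is at most
\[
    \big(1-4^{-15}\big)^{rN/8}\ \le\ e^{-128N}.
\]
Since $e^{56N}e^{-128N}<\frac12$, we can choose the addresses such that every coloring fails on a marked frame.

\emph{The marked frames form a flag complex.}
Frames from the same step are disjoint, and a marked frame shares at most one point with any earlier marked frame.
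So each edge lies in only one marked frame.
Given three pairwise adjacent points, take the edge among them that was created last, in the frame~$\sigma$.
If the third point were not in $\sigma$, then the other two edges would come from earlier steps,
and the block of $\sigma$ would not have been fresh. It follows that every clique lies in a single marked frame.

\emph{Truncation.}
Let $K$ be given by Proposition~\ref{prop:repair},
and let $L$ be the subcomplex formed by all vertices of $K$ and all faces of marked frames.
Perform stellar subdivisions of all faces of $K$ that are not in $L$, in order of decreasing dimension.
Label the new vertex $\hat\sigma$ by the sum of the labels of~$\sigma$.
Each subdivision replaces one vector of a basis by a sum of basis vectors that involves it, so all facets remain independent.
The faces of the resulting polytope are the sets $\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_k\}$, where $\tau\in L$ may be empty,
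the $\sigma_i$ are faces of $K$ that are not in~$L$, and $\tau\subset\sigma_1\subset\dots\subset\sigma_k$.
As $L$ is flag, every clique is of this form.
The marked frames are still facets, so the arguments of Sections \ref{sec:none} and~\ref{sec:upper} apply to the dual polytope.
\end{proof}

For $d>4$ consider the product $P\times[0,1]^{d-4}$, which is flag if $P$ is.
Assign the same new basis vector to each pair of opposite facets of the cube.
This extends the labelings of $P$ in $\F_2^4$ and in $\Z^5$ to labelings of the product in $\F_2^d$ and in~$\Z^{d+1}$.
A characteristic map of the product over $\Z$ would induce one on its face $P\times\{0\}$,
by factoring out the vectors of the $d-4$ facets that contain this face. So we have the following.

\begin{corollary}
For each $d\ge4$ there is a flag simple $d$-polytope that has a small cover but no quasitoric manifold.
If it has $m$ facets, then its Buchstaber numbers are
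\[
    s_\R=m-d \qquad\text{and}\qquad s=m-d-1 .
\]
\end{corollary}

Apart from the values of the constants, the fields $\F_2$ and $\F_3$ matter only in Lemma~\ref{lem:local}.
For finite fields $\F$ and $\F'$, use the $u$ one-dimensional subspaces of $\F^4$ as labels and
the $q$ one-dimensional subspaces of $(\F')^4$ as colors, and take $R>4^{u+1}u\ln q$.
The same proof then shows that all simple $4$-polytopes with a characteristic map over $\F$ have one over $\F'$
if and only if some map $\F^4\setminus\{0\}\to(\F')^4$ takes bases to bases.

Our examples say little about the least number of facets for which lifting can fail.
We also do not know whether $s_\R-s$ is unbounded on simple polytopes of growing dimension.

\end{document}
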